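# Stability and the critical exponent from subregion complexity at every scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the holographic subregion complexity of a strip in the plasma dual to the one R-charge black hole. Numerical work has suggested that the thermodynamically stable solution is the less complex one, and that the slope of the complexity diverges at the critical point with an exponent near 1/2. We separate the complexity into an extensive part and a cutoff-independent remainder. For the remainder we prove the stability criterion at every strip width and every $\mu/T$, and we show that the exponent is exactly 1/2 at every width. The underlying inequality between minimal surfaces also holds for cylinders and balls. The extensive part is ordered in the opposite way. As a result, the vacuum-subtracted complexity selects the stable solution for narrow strips and the unstable solution for wide ones. Its exponent is 1/2 except at a finite, nonempty set of widths, where the slope stays finite.

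## I. Introduction

At a critical point distinct equilibrium states merge, and response functions diverge as powers of the distance from it. A good probe of such a point should tell the merging states apart and reproduce the power law. For a nonlocal probe, one must also ask whether it does so independently of its size.

Gauge/gravity duality turns this into a geometric question. The entanglement entropy of a boundary region is given by the area of a minimal surface $\gamma$ [1]. Following the complexity=volume conjecture [2], the holographic subregion complexity (HSC) is defined from the volume $V$ enclosed by $\gamma$ [3,4],

$$\mathcal C=\frac{V}{8\pi R\,G_N},\tag{1}$$

where $R$ is the AdS radius. Low and high temperature expansions for strips were developed in [5,6]. A related notion is uncomplexity, the gap between the maximal and the actual complexity, which is regarded as a computational resource [7].

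The one R-charge black hole (1RCBH) [8,9] has a stable and an unstable branch that meet at a critical point. This point has been probed with entanglement entropy [10], complexity growth [11], mutual information [12,13] and entanglement of purification [14]. Ali-Akbari and Lezgi [15] computed the vacuum-subtracted HSC of a strip, $C$, numerically. At strip width $l=0.1$ they found it smaller on the stable branch, and they proposed this as a characterization of stability (see also [16]). Their fits for the exponent of its slope gave values between 0.49 and 0.57.

Numerical studies of holographic superconductors show that the ordering of two phases by HSC can reverse with the strip width [17,18]. Ref. [18] concludes that HSC is a scale-dependent diagnostic. We know of no earlier proof of such a reversal between black hole branches, and of no volume criterion proved to hold at all widths.

In this paper we obtain both for the 1RCBH. We write

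$$C=l\,v-U+\frac{c_0}{l^2},\tag{2}$$

where $v$ is independent of $l$, $c_0$ is a pure number, and $U$ is the finite volume between $\gamma$ and the horizon. Thus $-U$ is the complexity with its extensive part removed. Labelling the stable and unstable solutions at the same $T$ and $\mu$ by $-$ and $+$, we prove the following.

1. For every $l>0$ and every $0<\mu/T<\pi/\sqrt2$, we have $U_->U_+$.
2. For every $l>0$, the slope of $U$ diverges at the critical point with exponent exactly $\theta=1/2$.
3. For every such $\mu/T$, we have $v_->v_+$. The criterion $C_-<C_+$ of [15] holds for narrow strips and fails for all sufficiently wide ones.
4. The slope of $C$ has $\theta=1/2$ except at finitely many values of $lT$. At least one exceptional value exists, and there the slope is bounded.

Section II describes the background, Section III derives (2) and its limits, and Section IV contains the proofs.

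## II. Review of the background

With $R=1$, the metric is [8,9]

$$ds^2=e^{2A}\left(-h\,dt^2+d\vec x^{\,2}\right)+\frac{e^{2B}}{h}dr^2,\qquad h=1-\frac{M^2}{r^2(r^2+Q^2)},$$

$$e^{A}=r\Big(1+\frac{Q^2}{r^2}\Big)^{1/6},\qquad e^{B}=\frac1r\Big(1+\frac{Q^2}{r^2}\Big)^{-1/3}.\tag{3}$$

In terms of the horizon radius $r_H$,

$$T=\frac{Q^2+2r_H^2}{2\pi\sqrt{Q^2+r_H^2}},\qquad \mu=\frac{Q\,r_H}{\sqrt{Q^2+r_H^2}}.\tag{4}$$

The solution is thermodynamically stable for $Q/r_H<\sqrt2$.

We use units $2\pi T=1$. The solutions then form one family, labelled by $s\in[\frac12,1)$:

$$a\equiv r_H^2=s(1-s),\quad b\equiv r_H^2+Q^2=s^2,\quad Q^2=s(2s-1),\quad M^2=ab=s^3(1-s).\tag{5}$$

Since $\mu^2=(2s-1)(1-s)$, the two branches are

$$s_\pm=\frac{3\pm\sigma}{4},\qquad \sigma=\sqrt{1-\frac{2\mu^2}{\pi^2T^2}},\tag{6}$$

and the critical point is $s=3/4$. For $0<\sigma<1$ we write $\Delta f=f_+-f_-$. In particular,

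$$\Delta s=\frac\sigma2,\qquad \Delta Q^2=\sigma,\qquad \Delta M^2=-\frac{\sigma^3}{16}.\tag{7}$$

We will use two geometric radial coordinates. These are the area density $u$ and the volume $w$ between the horizon and radius $r$, per unit boundary volume:

$$u\equiv z^{-3}=e^{3A}=r^2\sqrt{r^2+Q^2},\qquad w=\int_{r_H}^r\frac{e^{3A+B}}{\sqrt h}\,dr.\tag{8}$$

They are related by

$$\frac{du}{dw}=\kappa\,u^{-1/3},\qquad \kappa\equiv3A'e^{A-B}\sqrt h=\frac{3r^2+2Q^2}{\sqrt{r^2+Q^2}}\sqrt h.\tag{9}$$

The function $\kappa$ increases from $0$ to $\infty$ with positive derivative. The horizon is at $u_H=s^2(1-s)$, and $\Delta u_H=-\sigma(3+\sigma^2)/32<0$.

Putting $\chi=(1+Q^2/r^2)^{1/3}\ge1$, we have

$$\chi^2-\chi^{-1}=Q^2z^2,\qquad z\kappa=\left(2\chi+\chi^{-2}\right)\sqrt{1-M^2z^4/\chi}.\tag{10}$$

At fixed $z$, therefore, $\kappa$ increases with $Q^2$ and decreases with $M^2$. By (7),

$$\kappa_+(u)>\kappa_-(u)\qquad\text{for all }u\ge u_{H-}.\tag{11}$$

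Expanding (10) near the boundary and integrating (9) gives

$$\frac1\kappa=\frac z3\Big(1+\frac m2z^4+O(z^6)\Big),\qquad w=\frac1{3z^3}+v-\frac m2z+O(z^3),\tag{12}$$

where $m=M^2-\frac29Q^4$. From (5) and (6),

$$m=\frac{s^2}{9}\left(17s(1-s)-2\right),\qquad \Delta m=-\frac{\sigma(24+17\sigma^2)}{144},\qquad m'(\tfrac34)=-\frac13.\tag{13}$$

The constant $v(s)$ is, up to normalization, the density of the complexity of formation [19]. To compute it, set $r^2=a+\tau^2$ and $g_0=(2a+b)/6$. Then $u/3=\tau^3/3+g_0\tau+O(1/\tau)$, and (8) gives

$$v=\int_0^\infty\left[\frac{(\tau^2+a)^{5/6}(\tau^2+b)^{2/3}}{(\tau^2+a+b)^{1/2}}-\tau^2-g_0\right]d\tau.\tag{14}$$

This is analytic in $s$. Hence $z\kappa$ and $z^3w$ are real analytic in $(z,s)$ for $0\le z<z_H$, and (12) may be differentiated with respect to $s$.

## III. Holographic subregion complexity

We consider a strip of width $l$ and transverse area $L^2\to\infty$. It is convenient to include a cylinder and a ball of diameter $l$, and to label the three shapes by $k=0,1,2$. Let $x\in[0,l/2)$ be the distance from the midplane, axis or centre, and let a dot denote $d/dx$. As usual, $\gamma$ is the smooth minimal surface $r(x)$ with the symmetry of the region.

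Define $\tan\alpha=e^{B-A}\dot r/\sqrt h$. The area is proportional to $\int x^k u\sec\alpha\,dx$, and its Euler–Lagrange equation becomes

$$\frac{\dot u}{u}=\kappa\tan\alpha,\qquad \dot\alpha=\kappa-\frac kx\tan\alpha,\tag{15}$$

with $\alpha(0)=0$, $u(0)=u_*>u_H$, and $u\to\infty$ as $x\to l/2$.

For the strip, (15) gives $u=u_*\sec\alpha$ and $dx=d\alpha/\kappa$. Therefore

$$l=2\int_0^{\pi/2}\frac{d\alpha}{\kappa},\qquad U\equiv2\int_0^{l/2}w(x)\,dx=2\int_0^{\pi/2}\frac{w}{\kappa}\,d\alpha,\tag{16}$$

with the integrands evaluated at $z=z_*\cos^{1/3}\alpha$. Since $\kappa$ is increasing, $\partial l/\partial z_*>0$. Also $l\to0$ as $z_*\to0$ and $l\to\infty$ as $z_*\to z_H$. Each width thus has exactly one such surface on each branch.

The quantities $l/z_*$ and $z_*^2U$ are integrals of analytic functions against the integrable weights $\cos^{1/3}\alpha$ and $\cos^{-2/3}\alpha$. So $U$ is finite, and $l^2U$ is real analytic in $(l,s)$ for $l\ge0$.

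With a cutoff at $w=w_c$, the enclosed volume is

$$\frac{V}{L^2}=l\,w_c-2\int_0^{l/2}\min\big(w(x),w_c\big)\,dx=l\,w_c-U+o(1).\tag{17}$$

All the cutoff dependence is in the extensive term. Let $J_\beta=\int_0^{\pi/2}\cos^\beta\alpha\,d\alpha$. In pure AdS, $\kappa=3/z$ and $w=u/3$, so $U=c_0/l^2$ with $c_0=\frac8{81}J_{1/3}^2J_{-2/3}$.

The normalized HSC of [15] is $C=(V-V_{AdS})/L^2$. We cut off both geometries at the same $u$, so that their induced spatial metrics agree. Then (12) and (17) give (2). The usual Fefferman–Graham prescription [19] gives the same result, because that coordinate equals $z(1+O(z^4))$.

The matching of cutoffs matters. Since $u=r^3+\frac12Q^2r+O(1/r)$, using the same $r_c$ in both geometries would add the divergent term $lQ^2r_c/6$ to $C$. This term is positive and is larger on the unstable branch. Ref. [15] does not specify its regulator, and by $C$ we always mean the finite quantity (2). No such choice enters $U$.

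For narrow strips, inserting (12) in (16) gives

$$l=\frac{2z_*}{3}\Big(J_{1/3}+\frac m2J_{5/3}z_*^4+O(z_*^6)\Big),\qquad U-lv=\frac{2}{9z_*^2}\Big(J_{-2/3}-mJ_{2/3}z_*^4+O(z_*^6)\Big).$$

Eliminating $z_*$, as in the neutral case [5], we find

$$C=-c_1m\,l^2+O(l^4),\qquad c_1=\frac{J_{5/3}J_{-2/3}-J_{1/3}J_{2/3}}{2J_{1/3}^3}>0.\tag{18}$$

The sign of $c_1$ follows from the strict log-convexity of $J_\beta$ in $\beta$.

For wide strips, put $\nu=u/u_H$. Both $\kappa/\sqrt{\nu-1}$ and $w/\sqrt{\nu-1}$ are positive and analytic in $(\nu,s)$ at $\nu=1$. Together with (12), this shows that $\partial_s\ln\kappa$, $\partial_s\ln(w/\kappa)$ and $\nu\,\partial_\nu\ln(w/\kappa)$ are bounded for $\nu>1$.

Now regard (16) as functions of $(\nu_*,s)$ and let $\nu_*\to1$. Then $U$, $\partial_sU$ and $\partial_{\nu_*}U$ stay bounded, and $\partial_sl=O(l)$. Moreover $|\partial_{\nu_*}l|\to\infty$ by Fatou's lemma, because its integrand has one sign and its limit behaves as $\alpha^{-3}$ at $\alpha=0$. Hence

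$$\partial_sU|_l=\partial_sU-\partial_{\nu_*}U\,\frac{\partial_sl}{\partial_{\nu_*}l}=o(l),$$

and therefore

$$C=l\,v+O(1),\qquad \partial_sC|_l=l\,v'(s)+o(l)\qquad(l\to\infty).\tag{19}$$

## IV. Analytical results

We first compare the two geometries at equal $w$. The statements about stability and the exponent follow from this comparison.

**The basic inequality.** Define $E=u^{8/3}$ and $N=u^{4/3}\kappa$. By (9),

$$\frac{dE}{dw}=\frac83N,\qquad \frac{dN}{dw}=G\equiv\frac12u\,\partial_u\kappa^2+\frac43\kappa^2.\tag{20}$$

We will show that

$$N_+(w)>N_-(w)\qquad\text{for all }w>0.\tag{21}$$

Let $y=r^2$ and $P=y+Q^2$. Using $\kappa^2=(2P+y)^2h/P$ and $u\partial_u=\frac{2yP}{2P+y}\partial_y$, one finds

$$G=G_1+hG_2,\qquad G_1=6y+Q^2+\frac{Q^4}{P},\qquad G_2=9y+4Q^2-\frac{2Q^4}{3P}.\tag{22}$$

Outside the horizon $G_1$, $G_2$ and $h$ are positive and increase with $y$. So do $G$ and $X\equiv u^2-u_H^2$. The key step is the following algebraic statement about any two exterior points, one in each geometry:

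$$X_+(y_+)\ge X_-(y_-)\quad\Longrightarrow\quad G_+(y_+)>G_-(y_-).\tag{23}$$

By monotonicity, it suffices to find for each $y_+$ a point $\tilde y$ with $X_-(\tilde y)\ge X_+(y_+)$ and $G_-(\tilde y)<G_+(y_+)$. Put $t=y_+-a_+$. There are two cases.

*Case 1: $t\le\frac38(1+\sigma^2)$.* We compare at equal $t$, taking $\tilde y=a_-+t$. From (5),

$$X=t^3+s(2-s)t^2+s^2(1-s^2)t,\qquad \Delta X=\frac{\sigma t}{4}\Big[t-\frac38(1+\sigma^2)\Big]\le0.$$

Next, $1-h=M^2/(t^2+st+M^2)$, so $\Delta h\ge0$ by (7). We also have

$$\frac{Q^4}{P}=(2s-1)^2\frac{b}{t+b},\qquad \Delta\big[(2s-1)^2\big]=\sigma,\qquad \frac{b_+}{t+b_+}\ge\frac{b_-}{t+b_-}\ge1-h_-,$$

so that $\Delta(Q^4/P)\ge\sigma(1-h_-)$. Finally,

$$G_1=6t+5s-4s^2+\frac{Q^4}{P},\qquad G_2=9t+5s-s^2-\frac{2Q^4}{3P}.$$

Combining these,

$$\Delta G\ge\Delta G_1+h_-\Delta G_2\ge\sigma\Big[-\frac12+\frac74h_-+\Big(1-\frac23h_-\Big)(1-h_-)\Big]=\sigma\Big[\frac12+\frac{h_-}{12}+\frac23h_-^2\Big]>0.$$

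*Case 2: $t>\frac38(1+\sigma^2)$.* Here $y_+>(9-2\sigma+5\sigma^2)/16>\frac12$. We compare at equal $\lambda=y+Q^2/3$, taking $\tilde y=y_++\sigma/3$. In this variable,

$$X=\int_{\lambda_H}^{\lambda}\Big(3\lambda'^2-\frac{Q^4}{3}\Big)d\lambda',\qquad \lambda_H=\frac{s(2-s)}{3}.$$

The integrand is positive on its range. On the unstable branch it is smaller and the range is shorter, so $\Delta X<0$.

At fixed $\lambda$ we have $y=\lambda-Q^2/3$, $P=\lambda+2Q^2/3$ and

$$G=15\lambda+\frac{Q^4}{3P}-\frac{M^2}{3}\Big(\frac{10}{y}+\frac{19}{P}-\frac{2y}{P^2}\Big).$$

First lower $M^2$ from $M_-^2$ to $M_+^2$, which increases $G$. Then raise $Q^2$ from $Q_-^2$ to $Q_+^2$. With $\eta=y/P$,

$$9\frac{\partial G}{\partial Q^2}=2(1-\eta)(2+\eta)-\frac{M_+^2}{y^2}\left(10-36\eta^2+8\eta^3\right).\tag{24}$$

Along this path $y>\frac12$, $0<Q^2<1$ and $M_+^2\le\frac{27}{256}$. Hence $\frac13<\eta<1$ and $0<M_+^2/y^2<\frac37$. The right side of (24) is affine in $M_+^2/y^2$, so it is enough to check the two endpoints. At $0$ it is positive. At $\frac37$ it equals

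$$\tfrac17\left(94\eta^2-24\eta^3-14\eta-2\right)\ge\tfrac17\left(70\eta^2-14\eta-2\right)>0.$$

Thus $\Delta G>0$, which completes the proof of (23).

We now prove (21). At the horizon $N=0$ and $G=1+s$, so (21) holds for small $w$. Suppose it first fails at $w_1>0$. There $N_+=N_-$ and $G_+\le G_-$.

By (11) and the monotonicity of $\kappa$, the equality $N_+=N_-$ forces $u_+(w_1)<u_-(w_1)$. Since $E_+-E_-$ increases on $[0,w_1]$, we have $u_+<u_-$ on this whole interval. Integrating $dX/dw=2Nu^{-2/3}$ from the horizon gives $X_+>X_-$ at $w_1$. Then (23) gives $G_+>G_-$ there, a contradiction. This proves (21).

**The extensive part.** By (20) and (21), $\Delta E$ increases with $w$, so it is bounded below. Inverting (12),

$$u=3(w-v)+\tfrac32m(3w)^{-1/3}+O(w^{-1}).$$

If $\Delta v\ge0$, then $\Delta m<0$ gives $\Delta u\le-c\,w^{-1/3}$ at large $w$, for some $c>0$. This would imply $\Delta E\to-\infty$. Hence $\Delta v<0$.

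We also need the strict infinitesimal version. Dividing $\Delta E$ by $\Delta s$ and letting $\sigma\to0$ shows that $\partial_sE|_w$ is nondecreasing in $w$ at $s=3/4$. By (12) and (13),

$$\partial_sE|_w=-\frac83N\,\partial_sw|_u=-\frac83N\Big(v'(\tfrac34)+\frac z6+O(z^3)\Big),\qquad N\sim3z^{-5}.$$

This would tend to $-\infty$ if $v'(\frac34)\ge0$. We conclude that

$$v_->v_+\quad(0<\sigma<1),\qquad v'(\tfrac34)<0.\tag{25}$$

**Stability at every size.** Anchor the same strip, cylinder or ball in the two geometries. We claim that the minimal surfaces satisfy

$$u_-(x)>u_+(x)\quad\text{and}\quad w_-(x)>w_+(x)\qquad\text{for all }0\le x<l/2.\tag{26}$$

To prove the first inequality, note that (15) implies

$$\frac{d}{dx}\left(x^{2k}u^2\cos^2\alpha\right)=2k\,x^{2k-1}u^2.$$

So $u^2\cos^2\alpha$ is an average of $u^2$ over $[0,x]$, with a weight that is the same for both branches. For $k=0$ it is simply $u^2(0)$. Suppose $x_1\ge0$ is the first point with $u_+\ge u_-$. The averaging property then gives $\alpha_+(x_1)\ge\alpha_-(x_1)$.

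Both inequalities persist for $x>x_1$. Indeed, while they hold we have $\kappa_+(u_+)>\kappa_-(u_-)$. If either difference vanishes at some $x>0$, its derivative is then positive by (15). If $x_1=0$, the argument starts from $\alpha\simeq\kappa x/(k+1)$.

On the other hand, the first equation in (15) gives

$$\int_{x_1}^{l/2}\tan\alpha_\pm\,dx=\int_{u_\pm(x_1)}^\infty\frac{du}{u\,\kappa_\pm(u)}<\infty.$$

The left side is at least as large for the unstable branch, while the right side is strictly smaller by (11). This contradiction proves $u_->u_+$.

For the second inequality, (9) and (15) give $\dot w=\sqrt E\tan\alpha$ and

$$\ddot w=\frac{4N}{3E}\dot w^2+\Big(1+\frac{\dot w^2}{E}\Big)\Big(N-\frac{k\dot w}{x}\Big),\qquad \ddot w(0)=\frac{N}{k+1}.\tag{27}$$

The factor $N-k\dot w/x$ equals $\sqrt E\,\dot\alpha$ and is positive. To see this, note that $\dot\alpha(0)>0$, while at a first zero of $\dot\alpha$ we would have $\ddot\alpha=\dot\kappa+k\tan\alpha/x^2>0$, which is impossible.

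Since $u_+(x)<u_-(x)$,

$$w_-(x)-w_+(x)>\big[w_-(u)-w_+(u)\big]_{u=u_-(x)}.\tag{28}$$

The right side tends to $v_--v_+>0$ as $x\to l/2$, so $w_->w_+$ near the edge.

If $w_+\ge w_-$ anywhere, then $w_+-w_-$ has a nonnegative maximum in $[0,l/2)$. At that point $\dot w_+=\dot w_-$ and $\ddot w_+\le\ddot w_-$. However, $E_+<E_-$ there by the first inequality, and $N_+(w_+)\ge N_+(w_-)>N_-(w_-)$ by (21). Equation (27) then gives $\ddot w_+>\ddot w_-$. This contradiction proves (26).

Integrating (26) across the strip, we obtain our main result:

$$\boxed{\,U_-(l)>U_+(l)\qquad\text{for all } l>0\text{ and }0<\mu/T<\pi/\sqrt2.\,}\tag{29}$$

Once the extensive part is removed, the stable solution is always the less complex one.

The vacuum-subtracted complexity behaves differently. From (13), (18) and (19),

$$C_+-C_-=\begin{cases}\dfrac{c_1\sigma(24+17\sigma^2)}{144}\,l^2+O(l^4),& l\to0,\\[2mm] -(v_--v_+)\,l+O(1),& l\to\infty.\end{cases}\tag{30}$$

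By (25), this difference is positive for narrow strips and negative for wide ones. It is analytic in $l$, so it changes sign a finite, odd number of times. We do not locate the crossing or show that it is unique.

**The sign of $C$.** On the stable branch $s(1-s)\ge\frac3{16}$, so $m>0$. By (18), $C<0$ for narrow strips.

On the same branch $b\le3a$, so $g_0<a\le b<a+b$. Also $\frac56a+\frac23b=g_0+\frac12(a+b)$, with total weight $\frac32$ on each side. The function $\xi\mapsto\ln(\tau^2+\xi)$ lies strictly above its chord between $g_0$ and $a+b$. Therefore

$$\tfrac56\ln(\tau^2+a)+\tfrac23\ln(\tau^2+b)>\ln(\tau^2+g_0)+\tfrac12\ln(\tau^2+a+b).$$

The integrand of (14) is thus positive, so $v>0$ and $C>0$ for wide strips.

Every stable state therefore has a width at which its HSC equals that of the vacuum. This includes $\mu=0$, so the zero does not require a competition between $\mu$ and $T$. The signs in the two limits are opposite to those listed in [15]. At $\mu=0$ the wide-strip sign agrees with the known positivity of the complexity of formation [19].

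**The critical exponent.** Restoring units, $U$ and $C$ each take the form $(2\pi T)^2F(2\pi Tl,s)$ with $F$ analytic. Approach the critical line at fixed $l$ along any smooth transverse path, for example at fixed $T$ or at fixed $\mu$. Let $\delta$ be the distance to the line along the path. By (6), $\sigma^2$ has a simple zero in $\delta$, and

$$\frac{dF}{d\delta}=\pm\frac14\,\partial_sF\,\frac{d\sigma}{d\delta}+O(1),\qquad \frac{d\sigma}{d\delta}\sim\text{const}\cdot\delta^{-1/2}.\tag{31}$$

If $\partial_sF\ne0$ at the critical point, then $\theta=1/2$. If it vanishes, then $\partial_sF=O(\sigma)$ along the path and the slope is bounded. The square root in (6) is the familiar source of half-integer exponents in this model [9,12]. What has to be decided is whether its coefficient vanishes.

For $U$ it never does. At $s=3/4$ we have $\partial_sw|_u\to v'(\frac34)<0$ as $u\to\infty$. We can therefore choose a compact interval $I$, close to the edge of the strip, on which $\partial_sw|_u<0$ along the critical surface. Use (28) on $I$ and (26) elsewhere, divide $U_--U_+$ by $\Delta s$, and let $\sigma\to0$. This gives

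$$-\partial_sU\big|_{l,\;s=3/4}\ \ge\ 2\int_I\big(-\partial_sw|_u\big)\,dx>0.\tag{32}$$

Hence $\theta=1/2$ for $U$ at every width.

For $C$, equations (13), (18) and (19) give

$$\partial_sC\big|_{l,\;s=3/4}=\begin{cases}\frac13c_1l^2+O(l^4),& l\to0,\\ v'(\frac34)\,l+o(l),& l\to\infty.\end{cases}\tag{33}$$

This analytic function is positive at small $l$ and, by (25), negative at large $l$. It thus has at least one zero, and only finitely many. At these widths the slope of $C$ stays bounded at the critical point. At all other widths $\theta=1/2$. Table I collects these results.

*Table I. Dependence of the two probes on the strip width.*

| Probe | Width | Smaller on | Sign on the stable branch | Critical slope |
|---|---|---|---|---|
| $-U$ | every $l$ | stable branch | $-$ | $\theta=1/2$ |
| $C$ | small $l$ | stable branch | $-$ | $\theta=1/2$ |
| $C$ | zeros of (33) | equal at order $\sigma$ | not determined | bounded |
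| $C$ | large $l$ | unstable branch | $+$ | $\theta=1/2$ |

**The resource.** Ref. [15] interprets the difference between $C$ at the critical point and at $\mu=0$ as a computational resource. At fixed $T$ we have $m(\frac34)-m(\frac12)=\frac3{256}$, so by (18) this difference is $-\frac{3}{256}c_1l^2+O(l^4)$. It is negative for narrow strips, where the critical state is therefore not the most complex one.

The volume $U$ offers an alternative. In (17), $l\,w_c$ is the whole exterior volume lying under the strip, and $U>0$ is the part that the minimal surface does not enclose. It is thus a geometric analogue of uncomplexity [7]. Equivalently, if the boundary is tiled with strips, $U$ is the volume per strip that lies in none of their entanglement wedges. Leftover volumes of this kind are familiar from superadditivity and mutual complexity [20,21,22] and from the entanglement wedge polygon [23].

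The reading of $U$ as a resource rests on the conjecture (1), whereas (29) and (32) are statements about the geometry alone. With that reading, the stable solution holds the larger resource at every scale.

## References

[1] S. Ryu and T. Takayanagi, "Holographic derivation of entanglement entropy from AdS/CFT," arXiv:hep-th/0603001.

[2] D. Stanford and L. Susskind, "Complexity and shock wave geometries," arXiv:1406.2678.

[3] M. Alishahiha, "Holographic complexity," arXiv:1509.06614.

[4] D. Carmi, R. C. Myers and P. Rath, "Comments on holographic complexity," arXiv:1612.00433.

[5] O. Ben-Ami and D. Carmi, "On volumes of subregions in holography and complexity," arXiv:1609.02514.

[6] P. Roy and T. Sarkar, "A note on subregion holographic complexity," arXiv:1701.05489.

[7] A. R. Brown and L. Susskind, "Second law of quantum complexity," arXiv:1701.01107.

[8] M. Cvetič and S. S. Gubser, "Phases of R-charged black holes, spinning branes and strongly coupled gauge theories," arXiv:hep-th/9902195.

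[9] O. DeWolfe, S. S. Gubser and C. Rosen, "Dynamic critical phenomena at a holographic critical point," arXiv:1108.2029.

[10] X. Wu, "Holographic entanglement entropy and thermodynamic instability of planar R-charged black holes," arXiv:1401.2701.

[11] H. Ebrahim, M. Asadi and M. Ali-Akbari, "Evolution of holographic complexity near critical point," arXiv:1811.12002.

[12] H. Ebrahim and G.-M. Nafisi, "Holographic mutual information and critical exponents of the strongly coupled plasma," arXiv:2002.09993.

[13] G. de Oliveira, R. F. Costa, L. C. Céleri and R. Rougemont, "Mutual information and holographic entanglement entropy for strongly-coupled R-charged plasmas," arXiv:2505.09903.

[14] B. Amrahi, M. Ali-Akbari and M. Asadi, "Holographic entanglement of purification near a critical point," arXiv:2004.02856.

[15] M. Ali-Akbari and M. Lezgi, "Resource and stability near a critical point from the quantum information perspective," arXiv:2209.04623.

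[16] M. Ali-Akbari and M. Lezgi, "Note on stability and holographic subregion complexity," arXiv:2110.05793.

[17] Y. Shi, Q. Pan and J. Jing, "Holographic subregion complexity in unbalanced holographic superconductors," Eur. Phys. J. C **81**, 228 (2021).

[18] Y. Shi, C. Ding, Y. Zhou, Q. Pan and J. Jing, "Holographic subregion complexity in unbalanced Stückelberg holographic superconductors," arXiv:2608.17898.

[19] S. Chapman, H. Marrochio and R. C. Myers, "Complexity of formation in holography," arXiv:1610.08063.

[20] C. A. Agón, M. Headrick and B. Swingle, "Subsystem complexity and holography," arXiv:1804.01561.

[21] M. Alishahiha, K. Babaei Velni and M. R. Mohammadi Mozaffar, "Black hole subregion action and complexity," arXiv:1809.06031.

[22] P. Caputa, G. Di Giulio and T. Q. Loc, "Complexity inequalities for quantum subsystems," arXiv:2606.20790.

[23] K. Fujiki, J. Harper, T. Takayanagi and N. Zenoni, "The entanglement wedge polygon," arXiv:2606.21081.
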